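\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Effective Potential and Flux Quantization\\[3mm]
of Yang--Mills Vortices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
\noindent We find the one-loop potential that governs the Wilson loop around
a thin Yang--Mills vortex, in three and four dimensions and for any simple
gauge group. It is defined gauge invariantly and differs from the known
energy density at constant flux. Near a quantized flux it is three times
steeper in $d=4$ and four times steeper in $d=3$. In $d=4$ we solve the
resulting renormalization group equation for $SU(2)$: every flux except the
unstable half-integer one is screened to a center value while the coupling is
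still weak. For $SU(N)$ the stable fluxes are exactly those of $Z(N)$. All
other simple groups also have metastable non-center vortices. Going beyond
perturbation theory, we prove on the lattice, at any coupling and uniformly
in the volume, that the vortex free energy is minimal at the center elements
and nowhere else.
\end{abstract}
\vskip 1cm

The vortex picture of confinement requires the flux of a vortex to be
quantized, so that a large loop linked with it picks up an element of the
center of the gauge group. In a superconductor quantization is enforced by
the condensate. In pure Yang--Mills theory the field outside a tube of any
flux has zero classical action, and a preference for center fluxes can only
come from quantum fluctuations.

This effect was studied by Diakonov \cite{D} for an $SU(2)$ vortex with
Wilson loop $\cos\pi\mu$. At distance $\rho$ from the axis he found the
one-loop energy density
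\beq
V_D^{(4)}=\frac{u(u+2)}{12\pi^2\rho^4},\quad u=\mu(1-\mu),
\qquad\qquad V_D^{(3)}=\frac{\mu+O(\mu^2)}{32\rho^3},
\label{old}\eeq
for $0\le\mu\le1$. He concluded that integer fluxes are preferred but that
others cannot be excluded, since their energy converges at large $\rho$. The
$d=4$ result was rederived in the Hamiltonian formalism in \cite{LER}.
Smooth cores were studied numerically in \cite{DM,Bordag}; they have negative
modes \cite{Bordag}. Thin vortices also appear as Gukov--Witten surface
operators \cite{GW1} and, for free matter fields, as monodromy defects
\cite{Giombi,Bianchi}.

The density (\ref{old}) is computed at constant $\mu$, and this is not enough
to find the force acting on the flux. When $\mu$ varies, the energy density
can contain a term $B'(\mu)\,\partial_\rho\mu/\rho^{d-1}$. After integration
by parts with the measure $\rho\,d\rho$ it becomes $(d-2)B(\mu)/\rho^d$,
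which is as large as (\ref{old}). We avoid this ambiguity by computing the
Wilson loop itself to order $g^2$ and reading off the potential from its
dependence on $\rho$. The results are eqs.~(\ref{v4}) and (\ref{v3}). We then
use them to decide which fluxes survive, \eq{screen}, and finally prove a
non-perturbative bound, \eq{bound}.

Let the gauge group $G$ be compact, simple and simply connected. We denote
its roots by $\alpha$, with $\alpha^2=1$ for the long ones, so that
$\sum_{\alpha>0}\alpha_i\alpha_j=\frac12C_A\delta_{ij}$ and $C_A=N$ for
$SU(N)$. The holonomy $U$ along a circle of radius $\rho$ at longitudinal
position $x$ is conjugate to $\exp(2\pi i\,\mu\cdot H)$, where $H$ are the
Cartan generators. The flux $\mu$ is unique if taken in the alcove, the
simplex where $0\le\alpha\cdot\mu\le1$ for all $\alpha>0$.

We define a vortex by removing a tube $\rho<a$ and prescribing $\mu=\mu_0$ on
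its surface. Everything else is integrated over freely. This definition is
gauge invariant. The classical background is flat and hence an absolute
minimum of the action, so there are no negative modes.

For $\mu_0$ inside the alcove we use the gauge in which the angular component
of the connection is $\mu(\rho,x)\cdot H$. Let $W_ie^{im\phi}$, with
$i=\rho,3,\dots,d$, be the harmonics of the other components along a root
$\alpha$, and put
\[
\xi=\alpha\cdot\mu,\qquad \nu=m-\xi,\qquad h=\frac d2-1 .
\]
The action is
\beq
S=\frac{2\pi}{g^2}\int\! d^{d-2}x\int_a^\infty\!\rho\,d\rho
\left\{\frac{(\partial_i\mu)^2}{2\rho^2}+\sum_{\alpha>0,\,m}
\left[\frac{\nu^2}{\rho^2}|W_i|^2
+\frac12|\partial_iW_j-\partial_jW_i|^2\right]\right\}+S',
\label{action}\eeq
where $S'$ does not contain $\mu$. We regularize by continuing in the number
of longitudinal dimensions. The Faddeev--Popov determinant,
$\prod_{\rho,x,\alpha>0}\sin^2\pi\xi$, is ultralocal and then drops out.
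Varying $\mu$ gives the Schwinger--Dyson equation
\beq
\frac1\rho\partial_\rho\frac1\rho\partial_\rho\av\mu
=-\frac{2}{\rho^2}\sum_{\alpha>0}\alpha\sum_m\av{\nu|W_i|^2}.
\label{SD}\eeq
To order $g^2$ the right side is evaluated with free propagators at
$\mu=\mu_0$.

Fix the longitudinal momentum $p$, and let a prime denote $\partial_\rho$.
Write $K=K_{|\nu|}(p\rho)$ and $Z=I_{|\nu|}(p\rho)-cK$. We call the latter
function $Z_D$ or $Z_N$ when $c$ is chosen so that $Z(a)=0$ or $Z'(a)=0$. In
both cases $\rho(Z'K-ZK')=1$. Propagators are quoted in units of $g^2/2\pi$.

The $d-3$ longitudinal components of $W$ orthogonal to $p$ are ordinary
scalars, with propagator $Z_N(\rho_<)K(\rho_>)$. The component $w$ along $p$
mixes with $W_\rho$. The integral over $W_\rho$ is a local Gaussian centered
at $W_\rho=-ip\rho^2w'/(p^2\rho^2+\nu^2)$, and it leaves the action
\beq
\frac{2\pi}{g^2}\int d\rho\left[P|w'|^2+\frac{\nu^2}{\rho}|w|^2\right],
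\qquad P=\frac{\nu^2\rho}{p^2\rho^2+\nu^2}.
\label{radial}\eeq
By Bessel's equation its extrema are $w=\rho Z'$ and $w=\rho K'$. The first
has $Pw'=\nu^2Z$ and $W_\rho=-ip\rho Z$, and similarly for the second. The
free boundary condition $Pw'=0$ selects $Z_D$. Therefore
\begin{align}
\av{w\,w^*}&=-\frac{\rho_<\rho_>}{\nu^2}Z_D'(\rho_<)K'(\rho_>),\nonumber\\
\av{W_\rho W_\rho^*}&=-\frac{p^2\rho_<\rho_>}{\nu^2}Z_D(\rho_<)K(\rho_>)
+\frac{\rho}{\nu^2}\,\delta(\rho-\tilde\rho),
\end{align}
where $\rho,\tilde\rho$ are the two radii. The contact term is independent of
$p$ and vanishes in dimensional regularization. (If kept, it cancels the
Faddeev--Popov contribution to \eq{SD}, since $\sum_m1/\nu=-\pi\cot\pi\xi$.)
Using $(\rho\partial_\rho)^2(ZK)=2\rho^2Z'K'+2(p^2\rho^2+\nu^2)ZK$ we obtain
\beq
\av{|W_i|^2}=\frac{g^2}{2\pi}\int\!\frac{d^{d-2}p}{(2\pi)^{d-2}}
\left[(d-3)Z_NK+Z_DK-\frac{(\rho\partial_\rho)^2(Z_DK)}{2\nu^2}\right].
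\label{W2a}\eeq

Far from the tube both $Z$'s can be replaced by $I_{|\nu|}$, with corrections
of relative order $(a/\rho)^{2|\nu|}$. Fixing the whole tangential field on
the tube would only interchange $Z_D$ and $Z_N$, so it gives the same limit.
The remaining integral is standard:
\beq
G_\nu\equiv\frac1{2\pi}\int\!\frac{d^{d-2}p}{(2\pi)^{d-2}}I_{|\nu|}K_{|\nu|}
=\frac{\Gamma(\frac12-h)}{2\pi(4\pi)^{h+1/2}}\,\frac{\gamma(|\nu|)}{\rho^{2h}},
\qquad \gamma(t)=\frac{\Gamma(t+h)}{\Gamma(t+1-h)}.
\label{G}\eeq
Thus, for $\rho\gg a$,
\beq
\av{|W_i|^2}=2hg^2\left(1-\frac h{\nu^2}\right)G_\nu .
\label{W2}\eeq

The average $\av\mu$ is not yet what a Wilson loop measures, because $\mu$
fluctuates. (A related correction for the Polyakov line was pointed out by
Belyaev \cite{Belyaev}.) By \eq{action}, $\delta\mu/\rho$ propagates as a
scalar of Bessel index one, so each component of $\mu$ has variance
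$\sigma^2=g^2\rho^2G_1$. For an irreducible representation $R$ with Casimir
$C_R$, Weyl's character formula gives
\[
\nabla^2\chi_R=-4\pi^2C_R\,\chi_R
-2\pi\sum_{\alpha>0}\cot(\pi\xi)\;\alpha\cdot\nabla\chi_R .
\]
Inserting this in
$\av{\chi_R(\mu)}=\chi_R(\av\mu)+\frac12\sigma^2\nabla^2\chi_R$ we find, to
order $g^2$,
\beq
\av{\chi_R(U)}=(1-2\pi^2C_R\sigma^2)\,\chi_R(\bar\mu),\qquad
\bar\mu=\av\mu+\sigma^2\sum_{\alpha>0}\alpha\sum_m\frac1\nu .
\label{wilson}\eeq
The first factor is the normalized Wilson loop in the vacuum. Hence a single
quantity $\bar\mu(\rho)$ describes the ratio of the loop around the vortex to
the vacuum loop, in all representations at once. We take it as the definition
of the flux and drop the bar.

Since $\sigma^2\propto\rho^{2-2h}$ and $(1-h)G_1=hG_0$, the operator on the
left of \eq{SD} turns $\sigma^2$ into $-4h^2g^2G_0/\rho^2$. Combining
eqs.~(\ref{SD}), (\ref{W2}) and (\ref{wilson}) we get
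\beq
\frac1\rho\partial_\rho\frac1\rho\partial_\rho\mu=g^2\nabla_\mu V^{(d)},
\qquad V^{(d)}=\frac1{\rho^d}\sum_{\alpha>0}v_d(\alpha\cdot\mu),
\label{eom}\eeq
\beq
\frac{dv_d}{d\xi}=-4h\,\rho^{2h}\sum_m
\left[\nu G_\nu-h\,\frac{G_\nu-G_0}{\nu}\right],\qquad v_d(0)=0 .
\label{force}\eeq
Eq.~(\ref{eom}) is the Euler--Lagrange equation of the energy
\[
2\pi\int\rho\,d\rho
\left[\frac{(\partial_\rho\mu)^2}{2g^2\rho^2}+V^{(d)}\right].
\]
This is the functional considered in \cite{D}, except that the potential is
now fixed by an observable.

In the sums, $\nu$ runs over $n+1-\xi$ and $-(n+\xi)$ with $n\ge0$. The first
sum telescopes, because
\[
t\gamma(t)=T(t)-T(t+1),\qquad
T(t)=-\frac{(2t-1)\,\Gamma(t+h)}{2(2h+1)\,\Gamma(t-h)} .
\]
For $h<-\frac12$ this gives $\sum_m\nu\gamma(|\nu|)=T(1-\xi)-T(\xi)$. We
continue in $h$ and use the reflection formula for the Gamma function:
\beq
\rho^{2h}\sum_m\nu G_\nu=-(1-2\xi)\sin\pi\xi\;
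\frac{\Gamma(h+\xi)\,\Gamma(h+1-\xi)}{(4\pi)^{h+3/2}\,\Gamma(h+\frac32)} .
\label{sum1}\eeq
Up to a factor, this is the known vacuum current of a charged scalar, see
e.g.\ \cite{Bianchi}. The second sum in \eq{force} is specific to vector
fields.

In $d=4$ one has $G_\nu=-|\nu|/8\pi^2\rho^2$ and $G_0=0$. At large $t$,
$\gamma(t)=t^{2h-1}[1+O(t^{-2})]$. The correction gives a convergent sum near
$h=1$ and vanishes at $h=1$. Hence $\sum_m\gamma(|\nu|)/\nu$ continues to a
difference of Hurwitz functions, $\zeta(0,1-\xi)-\zeta(0,\xi)=2\xi-1$. With
$u=\xi(1-\xi)$, the sum (\ref{sum1}) equals $-(1-2\xi)u/24\pi^2$. So
$dv_4/d\xi=(1-2\xi)(u+3)/6\pi^2$, and
\beq
\boxed{\;v_4(\xi)=\frac{u\,(u+6)}{12\pi^2}\;}
\label{v4}\eeq

In $d=3$ the sum (\ref{sum1}) equals $-(1-2\xi)^2\tan(\pi\xi)/32\pi$. Each
$G_\nu$ has a pole, which reflects the logarithmic self-energy of the Wilson
line. It cancels in the difference
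\[
\frac{G_\nu-G_0}{|\nu|}
=-\frac{\psi(|\nu|+\frac12)-\psi(\frac12)}{4\pi^2\rho\,|\nu|}
=-\frac1{4\pi^2\rho}\sum_{j\ge0}\frac1{(j+\frac12)(j+\frac12+|\nu|)} .
\]
When the two values of $\nu$ with the same $n$ are paired, the sum over $n$
converges uniformly near $h=\frac12$. Collecting terms with $k=j+n+1$ we find
\beq
\frac{dv_3}{d\xi}=\frac{(1-2\xi)^2\tan\pi\xi}{16\pi}
+\frac{1-2\xi}{4\pi^2}\sum_{k\ge1}\frac{s_k}{k^2-\frac14+u},
\qquad s_k=\sum_{j=0}^{k-1}\frac1{j+\frac12},
\label{dv3}\eeq
and therefore
\beq
\boxed{\;v_3(\xi)=\frac1{16\pi}\int_0^\xi\! dt\,(1-2t)^2\tan\pi t
+\frac1{4\pi^2}\sum_{k\ge1}s_k\ln\left(1+\frac{u}{k^2-\frac14}\right)\;}
\label{v3}\eeq
Both potentials are finite, symmetric under $\xi\to1-\xi$, and continued
periodically outside $[0,1]$. Summation by parts gives
$\sum_ks_k/(k^2-\frac14)=\sum_k(k-\frac12)^{-2}=\pi^2/2$. Near an integer,
then,
\beq
v_4\simeq\frac{|\xi|}{2\pi^2},\qquad v_3\simeq\frac{|\xi|}8 .
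\label{cusp}\eeq
These slopes are three and four times those of \eq{old}.

Eq.~(\ref{eom}) can be integrated once. The homogeneous solution
$\mu\propto\rho^2$ is a uniform magnetic field and has infinite energy.
Discarding it, we have to order $g^2$
\beq
\rho\,\frac{d\mu}{d\rho}=-\frac{g^2\rho^{4-d}}{d-2}
\sum_{\alpha>0}\alpha\,\frac{dv_d}{d\xi}\bigg|_{\xi=\alpha\cdot\mu}.
\label{flow}\eeq

Since our potential differs from the accepted one, we give two independent
checks. Neither is used in the derivation.

The first comes from the parallel with nonzero temperature noted in \cite{D}.
The term $u^2$ in \eq{v4} is precisely the Weiss potential \cite{Weiss} at
$2\pi T=1/\rho$. Indeed, in $d=4$ the exterior of the axis is conformal to a
circle of length $2\pi$ times the hyperbolic space $H^3$ \cite{Giombi}. There
a real vector mode of Kaluza--Klein momentum $\nu$ has free energy
$-|\nu|(\nu^2-3)/6\pi$ per unit volume of $H^3$, see \cite{JT}. We double
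this for a charged field, divide by $2\pi$, and use the zeta-regularized sums
$\sum_m|\nu|^3=\frac1{60}-\frac12u^2$ and $\sum_m|\nu|=u-\frac16$. The result
is \eq{v4} up to a constant.

The second check tests the slopes in both dimensions. At small $SU(2)$ flux
the color direction ${\bf n}(x)$ of the vortex is a soft mode, as in the
sigma-model description of surface operators \cite{GW1,GGS}. On the decaying
solution $w\propto\rho K'$, the action (\ref{radial}) tends to
$2\pi\mu|w(a)|^2/g^2$ as $pa\to0$. With $|w|^2=\frac12(\partial{\bf n})^2$
this is the $O(3)$ sigma model with coupling $f=g^2/2\pi\mu$. The flux seen
at distance $\rho$ is $\mu$ times the length of ${\bf n}$ smeared with the
form factor $p\rho K_1(p\rho)$. The two transverse components of ${\bf n}$
have propagators $f/p^2$, so
\[
\delta\mu=-\frac{g^2}{2\pi}\int\!\frac{d^{d-2}p}{(2\pi)^{d-2}}
\left[\frac1{p^2}-\rho^2K_1^2(p\rho)\right].
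\]
In $d=4$ this is $-(g^2/4\pi^2)\ln(\rho/a)$, which is Polyakov's
renormalization of $1/f$ \cite{Polyakov}. In $d=3$ it is $-g^2\rho/8$, since
$\int_0^\infty(t^{-2}-K_1^2(t))\,dt=\pi^2/4$. Both agree with
eqs.~(\ref{cusp}) and (\ref{flow}). Neither would if \eq{old} were used as
the potential.

We can now determine the stable fluxes. Both $v_4$ and $v_3$ are strictly
concave on $[0,1]$. In $d=4$ the second derivative is $-(10+12u)/12\pi^2$.
In \eq{dv3} the derivative of the first term is at most $\frac1{16}$, because
$|1-2\xi|\le|\cos\pi\xi|$ and $(1-2\xi)\tan\pi\xi\ge0$. That of the second is
at most $-\frac16$, because $s_k\ge2$ and $u\le\frac14$. So $V^{(d)}$ is
strictly concave on the alcove and can have local minima only at its
vertices.

Conversely, take a point on the boundary of the alcove. The roots with
integer $\alpha\cdot\mu$ contribute positive multiples of
$|\alpha\cdot\delta\mu|$ to the variation of $V^{(d)}$. The other terms are
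smooth, and their sum is invariant under the reflections in these roots, so
it has no gradient in the directions the roots span. Thus $V^{(d)}$ grows
linearly in those directions. It follows that its maximum is interior. At a
vertex these roots span the whole Cartan subalgebra, and so {\em the local
minima of the potential are exactly the vertices of the alcove}.

For $SU(N)$ the vertices are the $N$ elements of the center. For every other
simple group the highest root has a coefficient larger than one in the basis
of simple roots, and the corresponding vertex is not central. It is a local
minimum with $V^{(d)}>0$. For instance $G_2$, which has no center, has two
such vortices, whose holonomies have centralizers $SU(3)$ and $SO(4)$. These
classes are known as the rigid semisimple surface operators \cite{GW2}.

In $d=4$, \eq{flow} shows that a generic flux, although of finite energy, is
not stationary: it drifts logarithmically with distance. The Abelian version
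of this effect was discussed by Goldhaber, Li and Parwani \cite{GLP}. The
right side of \eq{flow} remembers the core only through the flux. The leading
logarithms are therefore summed in the usual way, by inserting the running
flux and the running coupling $g^2=24\pi^2/(11C_AL)$, where
$L=\ln(1/\rho\Lambda)$:
\beq
\frac{d\mu}{d\ln L}=\frac2{11C_A}\sum_{\alpha>0}\alpha\,(1-2\xi)(3+u).
\label{RG}\eeq
By the concavity bound above, the distance from the maximum of the potential
grows at least as $L^{-5/11}$ when $L$ decreases. Every other interior flux
therefore reaches a wall of the alcove after $L$ has dropped by a finite
factor.

For $SU(2)$ the solution is elementary. With $y=1-2\mu$, \eq{RG} reads
$dy/d\ln L=-y(13-y^2)/22$, so that $L^{13/11}\,y^2/(13-y^2)$ is constant. The
flux becomes an integer, $y^2=1$, at the radius $\rho_*$ given by
\beq
\boxed{\;\ln\frac1{\rho_*\Lambda}=\kappa\,\ln\frac1{a\Lambda},\qquad
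\kappa=\left[\frac{12\,(1-2\mu_0)^2}{13-(1-2\mu_0)^2}\right]^{11/13}\;}
\label{screen}\eeq
For any non-integer $\mu_0\ne\frac12$ one has $0<\kappa<1$. As $a\Lambda\to0$
the screening radius shrinks to zero in physical units, and the coupling
$g^2(\rho_*)=g^2(a)/\kappa$ tends to zero. The whole flow thus takes place at
weak coupling. The one-loop approximation fails only within $O(g^2)$ of an
integer, where the sigma model becomes strongly coupled, and by then the flux
is quantized to that vanishing accuracy. Arbitrary fluxes are therefore
excluded for thin vortices in $d=4$. The only exception is $\mu_0=\frac12$,
which is fixed by the symmetry $\mu\to1-\mu$ and is unstable.

In $d=3$ the flux moves linearly with $\rho$, for $SU(2)$ again towards the
nearest integer. However, it changes by a finite amount only at
$\rho\sim1/g^2$, where perturbation theory ends. This is one reason to ask
whether center fluxes are preferred beyond the loop expansion. We now prove
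that they are, on the lattice, for any $d\ge3$ and any coupling. The tool is
reflection positivity, which has been used for diamagnetic inequalities
\cite{BFS} and for center twists \cite{TY}.

Let the transverse lattice be a square with a concentric square hole and free
boundaries, symmetric about the lattice line $x_2=0$. Let the longitudinal
lattice be a torus of even side with ${\cal A}$ sites $x$. The boundary $C_x$
of the hole has $n$ links and holonomy $U_x$. Each plaquette carries the
Wilson weight $\omega\propto\exp(\beta\,{\rm Re}\,\chi_F)$, where $\beta>0$
and $F$ is a nontrivial irreducible representation. We normalize $\omega$ to
have unit Haar integral. Then $\omega=\sum_Rd_R\lambda_R\chi_R$ with
$\lambda_R\ge0$ and $\lambda_F>0$, where $d_R$ is the dimension. From here on
$\av{\dots}$ is the average in this theory. As before, the vortex is defined
by prescribing the holonomy on the tube. Its free energy per longitudinal
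site is
\beq
E(U)=-\frac1{\cal A}\ln\frac{{\cal Z}(U)}{{\cal Z}(1)},\qquad
{\cal Z}(U)=\Big\langle\prod_x\delta(U_xU^{-1})\Big\rangle .
\eeq
For central $z$ we may multiply by $z$ all links crossing a cut from the hole
to the outer boundary. This leaves the action unchanged, so $E(z)=0$.

The joint density of the $U_x$ is smooth and invariant under independent
conjugations. Hence it has an absolutely convergent expansion in characters,
\beq
{\cal Z}(U)=\sum_{\{R_x\}}c(\{R_x\})\prod_x\chi_{R_x}(U)^*,\qquad
c(\{R_x\})=\Big\langle\prod_x\chi_{R_x}(U_x)\Big\rangle .
\label{char}\eeq
All the coefficients are non-negative. Indeed, the plane $x_2=0$ cuts each
$C_x$ into two mirror halves, so that $U_x=Y_x\tilde Y_x^{-1}$. Given the
links in this plane, the families $\{Y_x\}$ and $\{\tilde Y_x\}$ are
independent and identically distributed. Therefore $c$ is the average of the
squared Hilbert--Schmidt norm of the conditional mean of
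$\bigotimes_xD^{R_x}(Y_x)$, where $D^R$ is the representation matrix.

Let $q(U)$ be the supremum of $|\chi_R(U)|/d_R$ over nontrivial $R$. For
non-central $U$ each ratio is less than one, and the ratios tend to zero as
$R\to\infty$ \cite{Ragozin}. So $q<1$. Inserting
$|\chi_R(U)|\le d_R[q+(1-q)\delta_{R,1}]$ in \eq{char} gives
\beq
{\cal Z}(U)\le\sum_Xq^{|X|}(1-q)^{{\cal A}-|X|}\,{\cal Z}_X,\qquad
{\cal Z}_X=\Big\langle\prod_{x\in X}\delta(U_x)\Big\rangle,
\label{subsets}\eeq
where $X$ runs over all sets of longitudinal sites.

The measure is also reflection positive for the planes midway between
longitudinal sites \cite{OS}. This implies the chessboard estimate
\cite{FILS}: for real class functions $f_x$,
\[
\Big|\Big\langle\prod_xf_x(U_x)\Big\rangle\Big|
\le\prod_x\Big\langle\prod_{x'}f_x(U_{x'})\Big\rangle^{1/{\cal A}} .
\]
Take $f_x$ to be a smooth approximation to $\delta$ for $x\in X$, and $1$
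otherwise. Then ${\cal Z}_X\le\eta^{|X|}$ with
$\eta={\cal Z}(1)^{1/{\cal A}}$, and \eq{subsets} yields
\beq
E(U)\ge-\ln\left[q+\frac{1-q}\eta\right].
\label{Eeta}\eeq

It remains to show that $\eta$ exceeds one uniformly in the volume. Take two
neighboring sites $x,x'$ and keep two of the non-negative terms in the
character expansion of ${\cal Z}_{\{x,x'\}}$:
\beq
\eta^2\ge{\cal Z}_{\{x,x'\}}\ge1+d_F^2\av{\chi_F(U_x)\chi_F(U_{x'})^*} .
\label{pair}\eeq
Consider the reflection exchanging $x$ and $x'$, and cut in half every link
crossing the reflection planes. A crossing plaquette then has weight
$\omega(b\,\tilde b^{-1})$, where $b$ and $\tilde b$ are the transporters
along its two halves. This is a positive kernel. For the $n$ plaquettes
between $C_x$ and $C_{x'}$, the products $b_1\cdots b_n$ and
$\tilde b_1\cdots\tilde b_n$ are conjugate to $U_x$ and $U_{x'}$.

The kernel $M=\prod_{k=1}^n\omega(b_k\tilde b_k^{-1})$ is a positive operator
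on $L^2(G^n)$. It has the normalized eigenfunction $\chi_F(b_1\cdots b_n)^*$
with eigenvalue $\lambda_F^n$. Therefore
$M-\lambda_F^n\chi_F(U_x)^*\chi_F(U_{x'})$ is still a positive kernel.
Substituting it for $M$ in the correlator in \eq{pair} gives a non-negative
result, by reflection positivity. In other words,
\[
\av{\chi_F(U_x)\chi_F(U_{x'})^*}\ge
\lambda_F^n\,\big\langle|\chi_F(U_x)|^2|\chi_F(U_{x'})|^2/M\big\rangle .
\]
Both $\max\omega$ and $\max\omega/\min\omega$ are at most $e^{2\beta d_F}$,
so $M\le e^{2\beta d_Fn}$. Now single out one link of $C_x$ and one of
$C_{x'}$. They belong to at most $4(d-1)$ plaquettes. Given all other links,
their joint density is thus at least $e^{-8\beta d_F(d-1)}$. Since
$|\chi_F|^2$ has unit Haar integral, the correlator is at least
\[
\epsilon=\lambda_F^n\,e^{-2\beta d_F(n+4d-4)} .
\]
With eqs.~(\ref{Eeta}) and (\ref{pair}), and $-\ln(1-t)\ge t$, we arrive at
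\beq
\boxed{\;E(U)\ge\big[1-q(U)\big]
\left[1-\frac1{\sqrt{1+d_F^2\,\epsilon}}\right]>0
\quad\mbox{for all non-central }U\;}
\label{bound}\eeq
whereas $E=0$ on the center. The bound is independent of both the transverse
and the longitudinal size of the lattice. A non-center flux therefore costs a
strictly positive energy per unit length in $d=3$, and per unit area in
$d=4$, at every coupling. The constant $\epsilon$ is not uniform in the
lattice spacing, so only $E(U)\ge E(z)=0$ carries over automatically to the
continuum limit.

All these results concern a vortex whose flux is imposed at its core. They
show that such a vortex has its lowest free energy at a center flux, and that
in four dimensions an $SU(2)$ vortex acquires such a flux by itself. They do
not decide whether the vacuum produces thick center vortices spontaneously.

\end{document}
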